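# A pigeonhole proof of Firicel's bound for the irrationality exponent of algebraic Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firicel proved that an algebraic Laurent series over a finite field of characteristic $p$ has irrationality exponent at most $p^{s+1}e$. Here $s$ is the size of the $p$-kernel of the coefficient sequence, and $e$ is the number of states of its minimal automaton in direct reading. We prove the stronger bound $2p^s$, over every finite field, from the definition of the kernel and one application of the pigeonhole principle.

## 1. Introduction

Let $q$ be a power of a prime $p$. For a nonzero series $g=\sum_i c_iT^{-i}$ in $\mathbb F_q((T^{-1}))$, let $v(g)$ be the least $i$ with $c_i\ne0$. Put $|g|=|T|^{-v(g)}$, where $|T|>1$ is a fixed real number. For nonzero polynomials $A,B$ we have
$$
v(A/B)=\deg B-\deg A\le \deg B. \tag{1}
$$

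The *irrationality exponent* $\mu(f)$ is the supremum of the real numbers $\tau$ for which
$$
0<|f-P/Q|<|Q|^{-\tau}
$$
has infinitely many solutions $(P,Q)\in\mathbb F_q[T]^2$ with $Q\neq 0$. The left inequality is automatic for irrational $f$, which is the case Firicel treats.

The *$p$-kernel* of a sequence $\mathbf a=(a_i)_{i\ge0}$ is the set of sequences
$$
(a_{p^ji+r})_{i\ge0},\qquad j\ge0,\quad 0\le r<p^j .
$$

**Theorem A** (Firicel [10, Theorem 1.2]). *Let $f=\sum_{i\ge-k}a_iT^{-i}\in\mathbb F_q((T^{-1}))$ be algebraic over $\mathbb F_q(T)$. Let $s$ be the cardinality of the $p$-kernel of $\mathbf a=(a_i)_{i\ge0}$, and let $e$ be the number of states of the minimal automaton generating $\mathbf a$ in direct reading. Then $\mu(f)\le p^{s+1}e$.*

The numbers $s$ and $e$ in this statement are finite by the theorems of Christol [8] and Eilenberg; see [3, Theorems 12.2.5 and 6.6.2]. Those theorems play no other role here. We prove the following.

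**Theorem 1.** *Let $f=\sum_{i\ge-k}a_iT^{-i}\in\mathbb F_q((T^{-1}))$, and suppose that the $p$-kernel of $(a_i)_{i\ge0}$ has $s<\infty$ elements. Then, for all $P,Q\in\mathbb F_q[T]$ with $Q\ne0$ and $P/Q\ne f$,*
$$
v(f-P/Q)<p^s(2\deg Q+1). \tag{2}
$$
*Consequently $\mu(f)\le 2p^s$.*

Since $2\le p$ and $1\le e$, Theorem 1 implies Theorem A.

### Previous results

I know of three approaches to Theorem A.

1. **Firicel's proof.** Cobham's description of automatic sequences by uniform morphisms produces repetitions in $\mathbf a$, and hence an infinite sequence of special rational approximants. A lemma of Adamczewski and Cassaigne [1, Lemma 5.1] bounds their errors from below. An approximation lemma modelled on [2, Lemma 4.1] then passes from these approximants to arbitrary ones.

2. **Bounding the degree.** Mahler's analogue of Liouville's theorem [11] gives $\mu(f)\le\deg f$, where $\deg f$ is the degree of $f$ over $\mathbb F_q(T)$. The usual proof of Christol's theorem gives $\deg f\le q^s-1$; see Bridy [7, Proposition 2.13]. For $q=p$ this yields $\mu(f)\le p^s-1$. It cannot yield Theorem A for all $q$, because the degree can exceed $p^{s+1}e$ (Proposition 2 below).

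3. **Mahler equations.** Put $F(x)=\sum_{i\ge0}a_ix^i$. Linear algebra over the field of rational functions produces an equation $\sum_{i=0}^dA_i(x)F(x^{p^i})=0$ with polynomial coefficients and $d\le s$; compare Becker [4, Theorem 1]. For an irrational solution of such an equation, Bell and Coons ([6, Lemma 1], in the form stated in [9, Lemma 1]) bound the order of vanishing of $F-P/Q$ at $x=0$ by
$$
\max_i\deg A_i+(1+p+\dots+p^d)\max(\deg P,\deg Q).
$$
They work over $\mathbb C$, but the argument can be transferred to $\mathbb F_q$, where it gives $\mu(f)\le1+p+\dots+p^s$. I have not seen this deduction of Theorem A in print, but it is the shortest one I can assemble from the literature. One must construct the equation, show that a very good approximant does not satisfy it, and then substitute the approximant and clear $d+1$ denominators.

### What is new

The contribution is the proof. It starts from an arbitrary approximant and applies the pigeonhole principle to $s+1$ elements of the kernel. It needs no algebraic or functional equation, no linear algebra, no automata or morphisms, and no approximation lemma. The resulting bound improves Firicel's by the factor $pe/2$. I do not claim a numerical improvement on approach 3, or on approach 2 when $q=p$.

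The ingredients have precedents. The idea of following a first disagreement through the kernel comes from [1, Lemma 5.1]. Bell, Bugeaud and Coons use a related descent for Mahler systems [5, Lemma 3.2]. The operators $\Lambda_j$ below are the Cartier operators, and their effect on denominators is familiar from proofs of Christol's theorem.

The lemma in [1] measures an approximant by its preperiod plus its period, which can be exponential in $\deg Q$. The point of this note is that the descent works with $\deg Q$ itself. It then proves the whole theorem, and the other steps of Firicel's argument become unnecessary.

## 2. Proof of Theorem 1

Subtracting the same polynomial from $f$ and from $P/Q$, we may assume that $a_i=0$ for $i<0$. Put $n=\deg Q$ and $N=v(f-P/Q)$, and suppose that $N\ge p^s(2n+1)$. For $0\le j\le s$, write $N=p^jN_j+r_j$ with $0\le r_j<p^j$. Then
$$
N_0>N_1>\dots>N_s>2n .
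$$
Let $\Lambda_j$ be the linear map that extracts the coefficients whose index is congruent to $N$ modulo $p^j$:
$$
\Lambda_j\Big(\sum_{i\in\mathbb Z}c_iT^{-i}\Big)=\sum_{i\in\mathbb Z}c_{p^ji+r_j}T^{-i}.
$$
Put $f_j=\Lambda_j(f)$ and $R_j=\Lambda_j(P/Q)$. The map $\Lambda_j$ keeps the first nonzero coefficient of $f-P/Q$ and moves it from index $N$ to index $N_j$. Hence
$$
v(f_j-R_j)=N_j. \tag{3}
$$

*Each $R_j$ is a fraction with a denominator of degree $n$.* Indeed, by its definition $\Lambda_j$ maps polynomials to polynomials and satisfies $\Lambda_j(T^{p^j}g)=T\Lambda_j(g)$. In characteristic $p$ we have $Q^{p^j}=Q_j(T^{p^j})$ for a polynomial $Q_j$ of degree $n$. Therefore
$$
Q_jR_j=\Lambda_j\big(Q^{p^j}\cdot P/Q\big)=\Lambda_j\big(Q^{p^j-1}P\big)
$$
is a polynomial.

The coefficient sequences of $f_0,\dots,f_s$ lie in the $p$-kernel, which has only $s$ elements. So $f_h=f_j$ for some $h<j$, and
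$$
R_h-R_j=(f_j-R_j)-(f_h-R_h).
$$
By (3) and $N_j<N_h$, the right side is nonzero and has valuation $N_j>2n$. The left side is a fraction with denominator $Q_hQ_j$, of degree $2n$. This contradicts (1) and proves (2).

Finally, let $\tau>2p^s$ and $0<|f-P/Q|<|Q|^{-\tau}$. By (2), $(\tau-2p^s)\deg Q<p^s$, which leaves finitely many $Q$. Each $Q$ determines $P$, since $|Qf-P|<1$. Thus $\mu(f)\le2p^s$. ∎

## 3. Complements

The proof of Theorem A is complete, and nothing in this section is needed for it.

**Prime fields.** If $q=p$, then $Q_j=Q$ for every $j$, so $R_h-R_j$ has denominator $Q$. The same proof, with $n$ in place of $2n$, gives $v(f-P/Q)<p^s(\deg Q+1)$ and $\mu(f)\le p^s$.

**Other fields and bases.** The characteristic was used only to find a nonzero polynomial $\widetilde Q$ of degree at most $n$ such that $Q$ divides $\widetilde Q(T^m)$, where $m=p^j$. Such a polynomial exists over every field and for every $m\ge 1$, because $1,T^m,\dots,T^{nm}$ are linearly dependent modulo $Q$. So (2) holds over any field, with $p$ replaced by any integer $b\ge2$ for which the $b$-kernel has $s<\infty$ elements.

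**The exponential growth in $s$ is necessary.** For $t\ge1$, take Mahler's series $f=\sum_{i\ge0}T^{-p^{ti}}$; see [11] and [7, Example 2.15]. Its kernel consists of the indicator sequences of $\varnothing$, of $\{0\}$, and of the $t$ sets
$$
\{p^j: j\ge 0,\ j\equiv h \bmod t\},\qquad 0\le h<t.
$$
Thus $s=t+2$. The partial sums have denominators $Q=T^{p^{ti}}$ and errors $|Q|^{-p^t}$, so $\mu(f)\ge p^{s-2}$. For every $s\ge3$, the bound $2p^s$ is therefore within a factor $2p^2$ of the best possible.

We end by justifying the claim that bounding the degree cannot prove Theorem A in full.

**Proposition 2.** *There is an algebraic series $f\in\mathbb F_9((T^{-1}))$ whose degree over $\mathbb F_9(T)$ exceeds $3^{s+1}e$.*

*Proof.* Let $K=\mathbb F_9$, choose $c\in K$ with $c^2=-1$, and put $x=T^{-1}$ and $r=3^7$. Define
$$
u=\sum_{i\ge0}x^{r^i},\qquad w=\sum_{i\ge0}x^{2r^i},\qquad f=u+cw .
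$$

For $h\in\mathbb Z/7\mathbb Z$, let $\mathbf b_h$ be the sequence equal to $1$ at $3^j$ and to $c$ at $2\cdot3^j$ for all $j\ge 0$ with $j\equiv h \pmod 7$, and equal to $0$ elsewhere. The coefficient sequence of $f$ is $\mathbf b_0$. These seven sequences, together with $(1,0,0,\dots)$, $(c,0,0,\dots)$ and the zero sequence, form a set stable under the maps $(b_i)\mapsto(b_{3i+d})$ for $d=0,1,2$. Hence $s\le10$.

In direct reading, $\mathbf b_0$ is generated by an automaton with the following states:

- one state for the leading zeros;
- fourteen states recording the first nonzero digit and the number of subsequent zeros modulo $7$;
- one absorbing state, entered on a second nonzero digit.

Hence $e\le16$, and $3^{s+1}e\le16\cdot3^{11}<3^{14}=r^2$.

It remains to show that $f$ has degree $r^2$. We have $u^r=u-x$, $w^r=w-x^2$ and $c^r=-c$. It follows that $f+f^r=2u-x+cx^2$, so $K(x,f)=K(u,w)$. Since $x=u-u^r$, we have $[K(u):K(x)]=r$. The element $z=w+u^2$ generates $K(u,w)$ over $K(u)$ and satisfies
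$$
z^r-z=-(u-u^r)^2+u^{2r}-u^2=2u^{r+1}-2u^2 .
$$
Extend the valuation $-\deg_u$ of $K(u)$ to $K(u,z)$. The equation forces $z$ to have valuation $-(r+1)/r$, so the ramification index is at least $r$. Thus $[K(u,z):K(u)]=r$ and $[K(x,f):K(x)]=r^2$. ∎

## References

Statement numbers refer to the arXiv version where one is listed.

[1] B. Adamczewski and J. Cassaigne, *Diophantine properties of real numbers generated by finite automata*, Compos. Math. 142 (2006), 1351–1372.

[2] B. Adamczewski and T. Rivoal, *Irrationality measures for some automatic real numbers*, Math. Proc. Cambridge Philos. Soc. 147 (2009), 659–678.

[3] J.-P. Allouche and J. Shallit, *Automatic Sequences: Theory, Applications, Generalizations*, Cambridge University Press, 2003.

[4] P.-G. Becker, *$k$-regular power series and Mahler-type functional equations*, J. Number Theory 49 (1994), 269–286.

[5] J. P. Bell, Y. Bugeaud and M. Coons, *Diophantine approximation of Mahler numbers*, Proc. London Math. Soc. 110 (2015), 1157–1206; arXiv:1307.4123.

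[6] J. P. Bell and M. Coons, *Transcendence tests for Mahler functions*, Proc. Amer. Math. Soc. 145 (2017), 1061–1070; arXiv:1511.07530.

[7] A. Bridy, *Automatic sequences and curves over finite fields*, Algebra Number Theory 11 (2017), 685–712; arXiv:1604.08241.

[8] G. Christol, *Ensembles presque périodiques $k$-reconnaissables*, Theoret. Comput. Sci. 9 (1979), 141–145.

[9] M. Coons, *Zero order estimates for Mahler functions*, arXiv:1606.00643.

[10] A. Firicel, *Rational approximations to algebraic Laurent series with coefficients in a finite field*, Acta Arith. 157 (2013), 297–322; arXiv:1102.5764.

[11] K. Mahler, *On a theorem of Liouville in fields of positive characteristic*, Canad. J. Math. 1 (1949), 397–400.
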